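# Multikinks of the Dispersive Sine-Gordon Equation at Arbitrary Dispersion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine rigorously, and with no small parameter, which charges are carried by travelling kinks of the sine-Gordon equation with fourth-order dispersion. There is *no $2\pi$-kink at any velocity*, and the corresponding $\phi^4$ model has no kink either. In contrast, $2\pi N$-kinks exist for every $N\ge2$, and their velocities accumulate exactly at those of the kinks whose charge is a proper divisor of $N$. For dispersion coefficients up to the sharp value $3/4$, the number of velocities is therefore *finite and nonzero for prime $N$, and infinite for composite $N$*. We also locate the fastest multikinks.

---

A kink carries a system from one of its equivalent ground states to another. Dislocations in crystals and fluxons in Josephson lines are the standard examples [1]. When dispersion is strong, a moving kink resonates with linear waves and loses energy. Peyrard and Kruskal [2] saw in simulations of the Frenkel-Kontorova chain that several kinks can nevertheless lock together and travel with almost no loss.

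Champneys and Kivshar [3] studied this effect in the sine-Gordon (SG) equation with a fourth-order term, which has one explicit $4\pi$-kink due to Bogdan and Kosevich (see [4]). By numerical shooting they found no $2\pi$-kink, but $2\pi N$-kinks with $N\ge2$ at selected velocities. They supported this picture by solving a piecewise linear model. Similar families were later computed on the lattice [5]. Iooss and Pelinovsky [6] showed that the fourth-order equation is the normal form for near-sonic kinks in Klein-Gordon lattices. Their evidence against single kinks, in the SG and $\phi^4$ cases, consists of numerics and a Stokes-constant calculation in the singular limit.

The rigorous theory of such fourth-order problems is mostly local. One line of work treats the singular limit of weak dispersion [7–9]. Another starts from a given homoclinic loop to a saddle-centre and, under nondegeneracy hypotheses, obtains cascades of multi-round loops nearby [10,11]. Nonexistence for all parameter values is known for the third-order needle-crystal equation [12,13]. We know of no such proof for the model of Ref. [3], nor of a proof that all its higher charges occur.

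In this paper we prove both statements and find every accumulation point of the velocities of each charge. The proofs use neither numerical input nor genericity assumptions.

The model is
$$
u_{tt}-u_{xx}-\beta u_{xxxx}+\sin u=0,\qquad \beta>0. \tag{1}
$$
For a wave of velocity $v$, define $\omega>0$ and $z$ by
$$
\omega-\frac1\omega=\frac{1-v^2}{\sqrt\beta},\qquad z=\frac{x-vt}{\beta^{1/4}\omega^{1/2}} . \tag{2}
$$
With primes denoting $d/dz$, the profile satisfies
$$
u''''+(\omega^2-1)u''=\omega^2\sin u. \tag{3}
$$
A *$2\pi N$-kink*, or kink of charge $N\ge1$, is any solution with $u(-\infty)=0$ and $u(+\infty)=2\pi N$. We do not assume that it is monotone or symmetric. Let $K_N$ be the set of $\omega>0$ for which one exists. Our results are the following.

**(I)** *The set $K_1$ is empty. A $2\pi$-kink would cross $u=\pi$ with $u''=0$, whereas the increasing solution that leaves $u=0$ crosses it with*
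$$
u''\ge \frac{\pi(1+\omega^2)}{\cosh(\pi\omega/2)} .
$$

**(II)** *For every $N\ge2$, the set $K_N$ is an unbounded subset of $(1,\infty)$ consisting of isolated points. Its set of accumulation points is exactly*
$$
\bigcup_{M\mid N,\ 1<M<N}K_M ,
$$
*and each of them is approached from both sides.*

**(III)** *The minima $\omega_N=\min K_N$, which give the fastest kinks, exist and satisfy $\sqrt3=\omega_2>\omega_3>\omega_4>\cdots$. Moreover, $N(\omega_N^2-1)^{3/2}$ tends to a constant $I_*>0$.*

**(IV)** *If $0<\beta\le3/4$, the number of speeds $v\ge0$ at which Eq. (1) has a $2\pi N$-kink is zero for $N=1$, finite and positive for prime $N$, and countably infinite for composite $N$. If $\beta>3/4$, this remains true for all large $N$, but there is no $4\pi$-kink.*

We begin with three consequences of energy conservation and reversibility, of a kind familiar in shooting arguments [14]. If a solution of Eq. (3) has a finite limit at either end, interpolation inequalities on unit intervals show that its derivatives tend to zero there. A kink therefore has zero energy:
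$$
u'u'''-\tfrac12u''^2+\tfrac12(\omega^2-1)u'^2=\omega^2(1-\cos u). \tag{4}
$$

(a) *Every nonconstant zero-energy solution is strictly monotone, and any finite limit of it lies in $2\pi\mathbb Z$.* Indeed, $u'=0$ in Eq. (4) forces $u''=0$ and $u\in2\pi\mathbb Z$. Then $u'''\ne0$, so $u'$ does not change sign.

(b) *Up to translation, exactly one increasing solution $U$ has $U(-\infty)=0$.* The eigenvalues at the origin are $\pm1$ and $\pm i\omega$. On the centre manifold the energy has the definite quadratic part $-\frac12(1+\omega^2)(u'^2+\omega^2u^2)$. An orbit tending to the origin as $z\to-\infty$ is exponentially asymptotic to a zero-energy orbit on that manifold, which must be the origin itself. It thus lies on the one-dimensional unstable manifold, whose branches are $\pm U$. This manifold is analytic, also in $\omega$.

(c) *We have $\omega\in K_N$ if and only if $U''=0$ at a point where $U=N\pi$.* If this happens at $z=0$, then $U(z)$ and $2\pi N-U(-z)$ have the same initial data and coincide. Conversely, for a kink these two functions are translates of each other by (b).

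In particular, the sets $K_N$ are pairwise disjoint.

First, we prove that *there is no $2\pi$-kink*. Write $\frac12U'^2=p(U)$. By (a) and (b), $p$ extends to an even analytic function on $[-\pi,\pi]$, positive except at $0$, with $p=u^2/2+O(u^4)$. Since $U''=p_u$ and $U'''=p_{uu}U'$, Eq. (4) becomes
$$
2pp_{uu}-\tfrac12p_u^2+(\omega^2-1)p=\omega^2(1-\cos u). \tag{5}
$$
Put $s=\sin^2(u/2)$ and $m=(p_{uu}+\omega^2-1)/\omega^2$. Near $s=0$ there are convergent expansions
$$
p=2\sum_{n\ge0}a_ns^{n+1},\qquad m=1-\sum_{n\ge1}c_ns^n,\qquad a_0=1 .
$$
The derivative of Eq. (5) is $2pm_s+p_sm=2$. Also, $(s^k)_{uu}=k(k-\frac12)s^{k-1}-k^2s^k$. Comparing coefficients in this derivative and in the definition of $m$ gives, for $n\ge1$,
$$
a_n=\sum_{j=1}^n\Big(1+\frac{j}{n+1}\Big)c_j\,a_{n-j}, \tag{6}
$$
$$
a_n=\tau_na_{n-1}-\frac{\omega^2c_n}{(n+1)(2n+1)},\qquad \tau_n=\frac{2n^2}{(n+1)(2n+1)} . \tag{7}
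$$
The numbers $\tau_n$ increase with $n$ and are less than $1$.

The key fact is that *all $a_n$ and $c_n$ are positive, for every $\omega>0$*. We adapt the comparison that Kaluza [15] used for reciprocals of power series. For $n=1$ we have $a_1=3/(9+\omega^2)$ and $c_1=2a_1/3$. Let $n\ge2$, assume positivity for smaller indices, and suppose that $c_n\le0$. Then Eq. (7) gives
$$
\frac{a_n}{a_{n-1}}\ge\tau_n>\tau_k>\frac{a_k}{a_{k-1}}\qquad(1\le k<n).
$$
Hence $a_n>0$, and $a_{n-j}/a_n<a_{n-1-j}/a_{n-1}$ for $1\le j<n$. Using Eq. (6) at orders $n$ and $n-1$, we obtain
$$
1\le\sum_{j=1}^{n-1}\Big(1+\frac j{n+1}\Big)c_j\frac{a_{n-j}}{a_n}
<\sum_{j=1}^{n-1}\Big(1+\frac jn\Big)c_j\frac{a_{n-1-j}}{a_{n-1}}=1 ,
$$
a contradiction. So $c_n>0$, and then $a_n>0$ by Eq. (6).

Keeping only the term $j=n$ in Eq. (6) now gives $c_n\le (n+1)a_n/(2n+1)$. By Eq. (7),
$$
\tau_n\Big(1+\frac{\omega^2}{(2n+1)^2}\Big)^{-1}\le\frac{a_n}{a_{n-1}}\le\tau_n .
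$$
Let $b_0=1$ and $b_n=\tau_1\cdots\tau_n$. The product formula for $\cosh$ yields
$$
\gamma\, b_n\le a_n\le b_n\le1,\qquad \gamma=\frac{1+\omega^2}{\cosh(\pi\omega/2)} . \tag{8}
$$
The series for $p$ thus converges for $|s|<1$, and by analyticity it represents $p$ for $|u|<\pi$. The function $u^2/2$ has constant second derivative, so its coefficients obey Eq. (7) with $c_n=0$. That is, $u^2/2=2\sum b_ns^{n+1}$. Differentiating both series term by term, we conclude that
$$
U''\ge\gamma\,U,\qquad U'\ge2\sin(U/2)\qquad\text{for }0<U\le\pi . \tag{9}
$$
The second inequality is just $p\ge2s$. Together with (c), this proves (I).

To find the multikinks we introduce *a sequence of shooting functions*. Follow the solution $U$. If it converges to $2\pi d$, continue with $2\pi d+U$, and so on. Let $\Phi_j(\omega)$ be the value of $u''$ at $u=j\pi$ along this chain, taken to be zero at the junctions. Set $\Phi_0=0$ and $\Phi_{-j}=-\Phi_j$.

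For $\omega\in K_d$, the function $u''$ is odd and $2\pi d$-periodic in $u$. With (c), this gives for $j\ge1$
$$
\Phi_j(\omega)=0\iff\omega\in K_d\ \text{ for some } d\mid j, \tag{10}
$$
$$
\Phi_j(\omega)=0\ \Longrightarrow\ \Phi_{j+l}(\omega)=-\Phi_{j-l}(\omega)\ \text{ for all } l\in\mathbb Z . \tag{11}
$$
We know that $\Phi_1>0$. For $\omega\le1$, Eq. (4) shows that $U'''>0$ as long as $U''>0$. Hence $U''$ stays positive, all $\Phi_j$ with $j\ge1$ are positive, and $K_N\subset(1,\infty)$.

*Each $\Phi_j$ is continuous on $(0,\infty)$.* To see this, describe an increasing zero-energy solution at an odd multiple of $\pi$ by its state $X=(u',u'')$, since Eq. (4) then fixes $u'''$. Let $A$ be the state of $U$ at $u=\pi$, and $B$ the state of $-U(-z)$ at $u=-\pi$. By (a) and (b), a solution with state $X\ne B$ at $u=-\pi$ reaches $u=\pi$. Call its state there $TX$, and let $\psi(X)$ be its value of $u''$ at $u=0$. For $X\ne B$, the map $T$ is analytic in $(X,\omega)$, and $\psi$ is continuous by strict monotonicity.

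Define $TB=A$ and $\psi(B)=0$. Then $\Phi_{2j+1}$ is the second component of $T^jA$, and $\Phi_{2j+2}=\psi(T^jA)$. It remains to check continuity at $B$.

Fix a ball of radius $r<1$ about the origin of $\mathbb R^4$, and let $(X_i,\omega_i)\to(B,\omega)$ with $X_i\ne B(\omega_i)$. The orbits enter the ball with $u<0$ and leave it after times that tend to infinity. Any limit of their exit points has a nonconstant, nondecreasing, zero-energy past inside the closed ball. By (a) and (b), this limit lies on $U$. Hence $TX_i\to A$. Moreover, for large $i$ the crossing of $u=0$ takes place inside the ball, so $|\psi(X_i)|\le r$. As $r$ is arbitrary, continuity follows.

The mechanism that creates multikinks is *rotation about the separatrix*. For the orbit starting from $X\ne B$ at $u=-\pi$, define
$$
\xi=u''-p_u(u),\qquad D=\tfrac12u'^2-p(u),\qquad g=2p_{uu}(u)+\omega^2-1 .
$$
Equation (5) reads $pg=\frac12p_u^2+\omega^2(1-\cos u)$, and $g=\omega^2+1$ at $u=0$. So $g>0$ on $[-\pi,\pi]$. Subtracting Eq. (5) from Eq. (4) gives
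$$
gD=\tfrac12(u''+p_u)\,\xi-u'\xi' . \tag{12}
$$
Equation (3) and the derivative of Eq. (5) give $\xi''=-(\omega^2-1+p_{uu})\xi-g_uD$. Eliminating $D$, we arrive at a regular Sturm-Liouville equation along the orbit:
$$
\Big(\frac{\xi'}g\Big)'+\frac Vg\,\xi=0,\qquad V=\omega^2-1+p_{uu}+\frac{g_u}{2g}(u''+p_u). \tag{13}
$$
If $\xi=\xi'=0$ at $u=-\pi$, then $D=0$ by Eq. (12), which means $X=B$. Thus $(\xi,\xi')$ never vanishes, and we may write $(\xi,\xi')=\rho(\sin\theta,\cos\theta)$ with $\rho>0$. The angle $\theta$ crosses multiples of $\pi$ only upwards. Let $\theta_-$, $\theta_0$ and $\theta_+$ be its values at $u=-\pi$, $0$ and $\pi$.

We treat two situations together. Either $\bar\omega$ is an isolated point of $K_M$, or $\bar\omega=\infty$ and $M=1$. Let $J$ be a one-sided punctured neighbourhood of $\bar\omega$ on which $\Phi_1,\dots,\Phi_M$ do not vanish. It exists by Eq. (10) and continuity, or by (I). On $J$ take $X=T^{M-1}A$, which differs from $B$, and choose $\theta$ continuous in $(z,\omega)$. We claim that
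$$
\theta_0\to+\infty\quad\text{and}\quad\theta_+\to+\infty\qquad\text{as }\omega\to\bar\omega . \tag{14}
$$
It suffices to show that $\theta_-$ stays bounded and that the number of zeros of $\xi$ in $-\pi<u<0$ tends to infinity.

Suppose that $\bar\omega$ is finite. The vector $(\xi,\xi')$ at $u=-\pi$ is analytic in $\omega$ at $\bar\omega$ and nonzero on $J$. Its direction therefore converges, and $\theta_-$ is bounded. Since $X\to B$, the orbit spends an ever longer time near the origin with $u<0$. There $g$ and $V$ are close to $\bar\omega^2+1$ and $\bar\omega^2$, and Sturm's comparison theorem gives the claim.

Suppose now that $\bar\omega=\infty$, so that $X=A$. At $u=-\pi$ we have $\xi=2\Phi_1>0$ and $\xi'=0$, so we may take $\theta_-=\pi/2$. The quantity $I=u'''+(\omega^2-1)u'$ satisfies
$$
I'=\omega^2\sin u,\qquad u'I=\tfrac12u''^2+\tfrac12(\omega^2-1)u'^2+\omega^2(1-\cos u). \tag{15}
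$$
Its initial value is $\omega^2\int_0^\pi\sin U\,dU/U'$, which is at most $2\omega^2$ by Eq. (9), and it decreases while $-\pi<u<0$. The second relation then gives $u'=O(1)$ and $u''=O(\omega)$ in that range.

The passage through $-\pi/2\le u\le-\pi/4$ therefore takes a time bounded away from zero. On this interval $s\le1/2$, so the derivatives of $p$ are bounded uniformly in $\omega$ by Eq. (8). Both $g$ and $V$ thus equal $\omega^2+O(1)$, and the number of zeros of $\xi$ grows at least linearly in $\omega$. This proves Eq. (14).

At $u=0$ we have $\xi=\Phi_{2M}$. By Eq. (14), $\Phi_{2M}$ has zeros in $J$ arbitrarily close to $\bar\omega$. By Eq. (10) and the choice of $J$, they have charge exactly $2M$. Hence *$K_{2M}$ accumulates at $\bar\omega$ within $J$*. In particular, there are infinitely many $4\pi$-kinks.

The case $M=1$ also explains the *two $6\pi$-kinks for each $4\pi$-kink* seen in Ref. [3]. Here the angles are defined for all $\omega>0$. For $\omega\le1$ we have $\xi>0$ on $-\pi\le u\le0$, so $\theta_0<\pi$. For $n\ge1$, let $\alpha_n\in K_2$ be the least $\omega$ with $\theta_0=n\pi$. At $\alpha_n$ the function $\xi$ is odd about the centre of the kink, so $\theta_+=2n\pi-\pi/2$, and $\Phi_3=-\Phi_1<0$.

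Between $\alpha_n$ and $\alpha_{n+1}$ the angle $\theta_+$ takes the value $2n\pi+\pi/2$, and there $\Phi_3=\Phi_1+\xi>0$. Since also $\Phi_3(1)>0$, there are points $\alpha_n^\pm\in K_3$ with
$$
1<\alpha_1^-<\alpha_1<\alpha_1^+<\alpha_2^-<\alpha_2<\alpha_2^+<\cdots .
$$

For the higher charges we need the analogous fact for general $M$: *$\Phi_M\Phi_{3M}>0$ at points of $J$ arbitrarily close to $\bar\omega$*. We have just seen this for $M=1$, so let $\bar\omega$ be finite. Consider the orbit with state $Y$ at $u=\pi$, for $(Y,\omega)$ near $(A,\bar\omega)$. The sign of $u''$ at $u=M\pi$ on this orbit is the sign of a smooth function $G(Y,\omega)$ with $\nabla_YG\ne0$.

If the kink at $\bar\omega$ has $u'>0$ at its centre, we take $G$ to be that value of $u''$. Otherwise $u'=0<u'''$ at the centre. The section $u''=0$ is then transverse to the flow, and $(u,u''')$ are coordinates on its zero-energy part. In this case we take $G=M\pi-u$, evaluated on that section. In both cases $\nabla_YG\neq0$, because the flow between transverse sections is a local diffeomorphism.

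Thus $\Phi_M$ and $\Phi_{3M}$ have the signs of $G(A,\omega)$ and $G(T^MA,\omega)$. By Eq. (12), the values of $(\xi,\xi')$ at $u=\pi$ are local coordinates for $Y$, centred at $A$. Since $T^MA-A\to0$ as $\omega\to\bar\omega$,
$$
G(T^MA,\omega)-G(A,\omega)=\rho\,\big[\ell\cdot(\sin\theta_+,\cos\theta_+)+o(1)\big]
$$
with a fixed vector $\ell\ne0$. By Eq. (14), this difference takes both signs arbitrarily close to $\bar\omega$. The sign of $\Phi_M$ is constant on $J$, and whenever the difference has that sign we get $\Phi_M\Phi_{3M}>0$.

*All odd multiples of $M$* now follow from a sign argument. Put $f_i=\Phi_{(2i+1)M}$. Choose $\mu,\nu\in J$, as close to $\bar\omega$ as we like, with $f_0(\mu)f_1(\mu)>0$ and $\nu\in K_{2M}$. Equation (11) gives
$$
f_i(\nu)=(-1)^if_0(\nu)\ne0,\qquad f_{i+1}=-f_{i-1}\ \text{ at every zero of } f_i .
$$
Between $\mu$ and $\nu$ the function $f_0$ has no zero, while $f_1$ changes sign. Let $\nu_i$ denote the zero of $f_i$ in this interval nearest to $\nu$.

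Suppose that $\nu_1,\dots,\nu_i$ exist and move strictly towards $\nu$. Then $f_{i-1}(\nu_i)$ has the sign of $f_{i-1}(\nu)=f_{i+1}(\nu)$, so $f_{i+1}(\nu_i)$ has the opposite sign. Hence $\nu_{i+1}$ exists and lies strictly between $\nu_i$ and $\nu$.

Given $i$, shrink $J$ beforehand so that $\Phi_d\ne0$ on $J$ for all $d\le(2i+1)M$ not divisible by $M$. This is possible by Eq. (10) and continuity. The charge of the kink at $\nu_i$ is then $(2l+1)M$ for some $l\le i$. Since $f_l(\nu_i)\ne0$ for $l<i$, we have $l=i$. So *$K_{kM}$ accumulates at $\bar\omega$ within $J$ for $k=2$ and for every odd $k\ge3$*.

Next we show, by induction on $M$, that *every point of $K_M$ is isolated in $K_M$*. Near any of its points, $K_M$ is the zero set of the analytic function $T^{M-1}A-B$. A point that is not isolated is therefore an interior point. Let $\alpha\ge1$ be the left end of a maximal open interval contained in $K_M$. Then $\Phi_M(\alpha)=0$, while $\alpha\notin K_M$ by maximality. So $\alpha\in K_d$ with $d<M$, and $\alpha$ is isolated in $K_d$ by induction. Both $K_{2d}$ and $K_{3d}$ then meet the interval, which contradicts disjointness.

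The accumulation statement consequently applies at every kink, and repeated doubling extends it to all $k\ge2$. Taking $\bar\omega=\infty$ shows that each $K_N$ with $N\ge2$ is unbounded. Taking $\bar\omega$ finite gives the accumulation points listed in (II). There are no others: an accumulation point of $K_N$ is a zero of $\Phi_N$, so it lies in some $K_M$ with $M\mid N$. The case $M=1$ is excluded by (I), and $M=N$ by isolation. This proves (II).

We turn to *the fastest kinks* and the dependence on $\beta$. At $\omega=\sqrt3$, Eq. (3) has the solution $U=8\tan^{-1}e^z$ [4], for which $U''=2\sin(U/2)$. To show that $K_2$ has no smaller element, let $1<\omega<\sqrt3$ and set
$$
\delta=3-\omega^2,\qquad C=\cos(U/2),\qquad E=U''-2\sin(U/2),\qquad R=\int_0^UE\,dU .
$$
Then $\frac12U'^2=4(1-C)+R$, and Eq. (3) becomes
$$
E''+hE=F,\qquad h=\omega^2-1+C,\qquad F=\sin(U/2)\,[R+2\delta(1-C)] .
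$$
For small $U$ we have $E\sim\delta U^3/[8(9+\omega^2)]>0$. While $E>0$ and $U<\pi$, the function $h$ decreases and $F$ increases. The quantity $\frac12E'^2+\frac12hE^2-FE$ then has the negative derivative $\frac12h'E^2-F'E$. It vanishes at $z=-\infty$, so it is negative, and $E$ cannot reach zero. Thus $E>0$ and $U'\ge4\sin(U/4)$ for $0<U\le\pi$.

In the same range, as long as $R\le\delta(1-C)$, we have $E''\le F\le12\delta\sin^3(U/4)\cos(U/4)$. Integrating with $dz=dU/U'$ gives, in turn,
$$
E'\le4\delta\sin^3(U/4),\qquad \frac{dE}{dU}\le\frac{\delta U^2}{16},\qquad R\le\frac{\delta U^4}{192}<\frac{\delta U^2}{\pi^2}\le\delta(1-C).
$$
The assumed bound holds for small $U$, so it persists up to $U=\pi$. There Eq. (4) gives
$$
U'E'=U'U'''=2E+\tfrac12E^2+2\delta-(\omega^2-1)R>0 .
$$
For $\pi\le U\le2\pi$ we have $E''+2E\ge0$ as long as $E\ge0$. Starting from $E>0$ and $E'>0$, the function $E$ needs a time greater than $\pi/(2\sqrt2)$ to vanish. But $U'\ge4\sin(U/4)$ brings $U$ to $2\pi$ within the shorter time $\ln(1+\sqrt2)$. Hence $\Phi_2>0$, and $\omega_2=\sqrt3$.

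Now define $\omega_N$ as the least zero of $\Phi_N$, with $\omega_1=\infty$. If $\omega_N<\omega_{N-1}$, then Eq. (11) gives $\Phi_{N+1}(\omega_N)=-\Phi_{N-1}(\omega_N)<0$. As $\Phi_{N+1}(1)>0$, we get $1<\omega_{N+1}<\omega_N$. By induction the sequence decreases strictly. Thus $\Phi_j(\omega_N)>0$ for $1\le j<N$, and $\omega_N=\min K_N$.

For the limit of large $N$, put $\varepsilon=(\omega^2-1)^{1/2}$. Along $U$, the quantity $I$ of Eq. (15) obeys $dI/dU=\omega^2\sin U/U'$. At $\omega=1$ the slope $U'$ increases to infinity, so $I$ converges to
$$
I_*=\int_0^\infty\frac{\sin U}{U'}\,dU\,\bigg|_{\omega=1},
$$
which is positive by the alternating series test. For any $\omega$, the second mean value theorem shows that $I$ changes by at most $2\omega^2/L$ over a stretch where $U'$ is monotone and at least $L$.

Fix a large $L$ and a level $u_L>\pi$ at which $U'>L$ when $\omega=1$. For small $\varepsilon$, Eq. (9) and continuity give $U''>0$ up to this level, and $U'>L$ at it. Place $z=0$ there and let $y(t)=\varepsilon^2U'(t/\varepsilon)$. Then $\ddot y+y=I$, with positive initial data that tend to zero with $\varepsilon$. As long as $t\le3\pi/2$, $U'\ge L$, and $\dot y$ has changed sign at most once, it follows that
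$$
y=I_*(1-\cos t)+O(1/L)+o(1)\quad\text{in }C^2 .
$$
This estimate keeps the last two conditions in force. Indeed, it gives $\ddot y>0$ on $[0,\pi/4]$, $\dot y>0$ on $[0,3\pi/4]$, $\ddot y<0$ on $[3\pi/4,5\pi/4]$ and $\dot y<0$ on $[5\pi/4,3\pi/2]$, with $y>I_*/2$ on the last two intervals.

We have $U=u_L+\varepsilon^{-3}\int_0^t y\,dt$, and $L$ is arbitrary. So $U''$ first vanishes at $U=(\pi I_*+o(1))\varepsilon^{-3}$, and is then negative over a range of $U$ of order $\varepsilon^{-3}$. The first index $j\ge1$ with $\Phi_j(\omega)\le0$ therefore exists for all small $\varepsilon$ and satisfies $j\varepsilon^3\to I_*$. Its existence implies $\omega_N\to1$, and at $\omega=\omega_N$ it equals $N$. This proves (III). In the original variables, the greatest velocity of a $2\pi N$-kink obeys
$$
1-v^2\sim\sqrt\beta\,(I_*/N)^{2/3}\qquad(N\to\infty).
$$

By Eq. (2), the speeds $v\ge0$ correspond to $0<\omega\le\Omega$, where $\Omega-1/\Omega=\beta^{-1/2}$. We have $\Omega>1$ always, and $\Omega\ge\sqrt3$ exactly when $\beta\le3/4$. For prime $N$ the set $K_N$ has no accumulation points. Its part in $(1,\Omega]$ is therefore finite, and it is nonempty when $\omega_N\le\Omega$. For composite $N$, let $M\ge\sqrt N$ be the largest proper divisor. If $\omega_M\le\Omega$, then $K_N$ accumulates at $\omega_M$ from below, which gives infinitely many speeds. They are countable because they are isolated. With (III), this proves (IV).

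The nonexistence proof also applies to *the $\phi^4$ normal form* of Ref. [6], which can be scaled to
$$
u''''+(\omega^2-1)u''=\tfrac12\omega^2(u^3-u),\qquad\omega>0 .
$$
As in (a)–(c), a kink from $-1$ to $1$ would be monotone and have $u''=0$ at $u=0$. On $-1<u\le0$ put $s=1-u^2$ and $p=\frac18\sum_{n\ge0}a_ns^{n+2}$, and define $m$ and $c_n$ as before. Equations (6) and (7) are replaced by
$$
a_n=\sum_{j=1}^n\Big(1+\frac j{n+2}\Big)c_ja_{n-j},\qquad
a_n=\tau_na_{n-1}-\frac{2\omega^2c_n}{(n+1)(n+2)},\qquad\tau_n=\frac{2n+1}{2n+4}.
$$
Here $a_0=1$, $a_1=2/(4+\omega^2)$ and $c_1=3a_1/4$. Since $\tau_n$ increases, the same induction gives positivity, and then
$$
\tau_n\Big(1+\frac{\omega^2}{(n+1)^2}\Big)^{-1}\le\frac{a_n}{a_{n-1}}\le\tau_n .
$$
Comparison with the series of $(1+u)^2/2$ gives $u''\ge\pi\omega(1+\omega^2)/\sinh(\pi\omega)$ at $u=0$. Hence *this equation has no kink for any value of its parameter*, as the computations of Ref. [6] indicated.

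Finally, Eq. (1) is often regularised by replacing $u_{xxxx}$ with $u_{xxtt}$ [3,4]. For $v\ne0$ this only replaces $\beta$ by $\beta v^2$ in Eq. (2), and the speeds $0<v<1$ then cover all $\omega>1$. For every $\beta>0$, the regularised model thus has no moving $2\pi$-kink, and has infinitely many velocities for each charge $N\ge2$.

In conclusion, the absence of single kinks and the existence of multikinks of every charge, found numerically in Ref. [3], hold rigorously and do not rely on weak dispersion. The accumulation of $8\pi$-kinks on $4\pi$-kinks reported there is the first case of a divisibility rule that accounts for all accumulation points. We have not determined the exact number of kinks of a prime charge, such as the four $4\pi$-kinks computed at $\beta=1/12$, and we have not addressed their stability.
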